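\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\dep{(\mathbf{dep})}
\def\ldep{(\mathbf{ldep})}
\def\rdep{(\mathbf{rdep})}
\def\uac{(\mathbf{UAC})}
\def\ubc{(\mathbf{UBC})}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
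\newcommand{\lin}{\operatorname{lin}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lt}{\otimes^{L}}

\begin{document}
\title{On the two inequalities in the depth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth formula splits into two inequalities, $\ldep$ and $\rdep$, which Kimura, Lyle and Soto Levins studied over Cohen-Macaulay rings. We show that over every Noetherian local ring of positive depth, each is equivalent to its derived version. Over a Cohen-Macaulay ring, we show that the Auslander bound exceeds the dimension by exactly the largest defect in the derived depth formula. We then prove that the two inequalities are not equivalent, even for Gorenstein rings: the numerical semigroup ring of $\langle 14,20,21,24,25,26,30\rangle$ satisfies $\rdep$ over every field, but satisfies $\ldep$ if and only if the field has positive characteristic. We also show that the canonical module hypothesis in the main theorem of Kimura, Lyle and Soto Levins cannot be removed.
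\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring, and let $M$ and $N$ be nonzero finitely generated $R$-modules that are $\Tor$-independent, meaning that $\Tor^R_{>0}(M,N)=0$. The \emph{depth formula} for this pair is the equality
\[\depth(M\otimes_R N)+\depth(R)=\depth(M)+\depth(N).\]
Auslander proved it when $M$ has finite projective dimension \cite{Au61}. It was later obtained over complete intersections \cite{HW94}, in finite complete intersection dimension \cite{Iy99}, and over AB rings \cite{CJ15}. Derived versions in finite quasi-projective dimension appear in the recent papers \cite{FL26,Ma26}. The first counterexamples are due to Kimura-Lyle-Otake-Takahashi \cite{KLOT23}, who showed that a Gorenstein ring of positive dimension satisfies the formula only if it is AB.

Kimura-Lyle-Soto Levins \cite{KLS25} separated the formula into the inequality $\ge$, called $\ldep$, and the inequality $\le$, called $\rdep$. Write $q_R(M,N)$ and $b_R(M,N)$ for the top degrees in which $\Tor^R(M,N)$ and $\Ext_R(M,N)$ are nonzero, and $b_R$ for the supremum of the finite values of $b_R(M,N)$. Their main theorem \cite[Theorem 1.1]{KLS25} concerns a Cohen-Macaulay (CM) ring of dimension $d$. It says that derived $\ldep$ is equivalent to $b_R=d$, that it is equivalent to $\ldep$ if $d>0$, and that, if $R$ has a canonical module, it is equivalent to the following condition on maximal Cohen-Macaulay (MCM) modules:
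\begin{equation}\label{star}\tag{$*$}
\text{if $M$ and $N$ are nonzero MCM modules with $b_R(M,N)<\infty$, then $b_R(M,N)=0$.}
\end{equation}

Our first result removes the CM hypothesis from the statements about tensor products and makes the theorem quantitative. The \emph{defect} of a pair of complexes is
\[\delta_R(M,N):=\depth(M)+\depth(N)-\depth(R)-\depth(M\lt_R N),\]
and $\delta_R$ is its supremum over the pairs for which $M$, $N$ and $M\lt_RN$ have bounded homology. A \emph{bundle} is a nonzero module that is locally free of constant rank on the punctured spectrum.

\begin{theorem}\label{ldepintro}
Let $R$ be a Noetherian local ring of depth $t$. Then
\[b_R\le t+\delta_R=\sup\{q_R(M,N)\mid M,N\text{ are bundles and }q_R(M,N)<\infty\},\]
and $b_R=t+\delta_R$ if $R$ is CM. Consider the following conditions:
\begin{enumerate}
\item $R$ satisfies derived $\ldep$.
\item $R$ satisfies derived $\ldep$ for modules.
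\item If $M,N$ are bundles of depth $t$ with $q_R(M,N)<\infty$, then $q_R(M,N)=0$ and $\depth(M\otimes_RN)\ge t$.
\item If $M,N$ are bundles with $q_R(M,N)<\infty$, then $q_R(M,N)\le t$.
\item $R$ satisfies $\ldep$.
\item No $\Tor$-independent bundles $M,N$ of depth $t$ have $\depth(M\otimes_RN)=t-1$.
\end{enumerate}
Conditions $(1)$--$(4)$ are equivalent and imply $b_R=t$. If $t>0$, all six conditions are equivalent.
\end{theorem}

The corresponding result for $\rdep$ also holds without the CM hypothesis of \cite[Theorem 1.2]{KLS25}. Moreover, $\rdep$ can be tested without computing the depth of any tensor product.

\begin{theorem}\label{rdepintro}
Let $R$ be a Noetherian local ring of depth $t>0$. The following are equivalent:
\begin{enumerate}
\item $R$ satisfies derived $\rdep$.
\item $R$ satisfies derived $\rdep$ for modules.
\item $R$ satisfies $\rdep$.
\item $\depth(M)+\depth(N)\ge t$ for all nonzero $\Tor$-independent modules $M,N$.
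\item No bundle of depth $0$ is $\Tor$-independent with a bundle of depth $t-1$.
\end{enumerate}
They imply the uniform Buchweitz condition $\ubc$.
\end{theorem}

In both theorems, $(1)\Leftrightarrow(2)$ and the consequences for $\Ext$ were already known for arbitrary local rings \cite[Theorem 3.14 and Remark 5.11]{KLS25}. The new qualitative point is that $\Tor$-independent modules suffice.

Over Gorenstein rings, $\ldep$ implies $\rdep$ \cite[Corollary 4.7]{KLS25}. One would like $\rdep$ to belong to the list in Theorem \ref{ldepintro}, and \cite[Question 7.2(2)]{KLS25} asks whether it does, at least for Gorenstein rings. Our main example shows that it does not.

\begin{theorem}\label{exintro}
Let $k$ be a field, let $d\ge1$, and consider the $d$-dimensional Gorenstein domain
\[R=k[\![u^{14},u^{20},u^{21},u^{24},u^{25},u^{26},u^{30}]\!][\![z_2,\dots,z_d]\!].\]
\begin{enumerate}
\item $R$ satisfies derived $\rdep$, and hence $\rdep$ and $\ubc$.
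\item If $\chara k>0$, then $R$ satisfies derived $\dep$ and is AB.
\item If $\chara k=0$, then $R$ does not satisfy $\ldep$, and $b_R=\infty$.
\end{enumerate}
\end{theorem}

For $d=1$ this is a numerical semigroup ring that fails $\ldep$, which answers the $\ldep$ part of \cite[Question 7.3(1),(2)]{KLS25}. The domains that fail the depth formula in \cite{KLOT23,KLS25} are not excellent. The failure in (3) is modeled on the complexes of Gasharov-Peeva \cite{GP90} and Jorgensen-\c{S}ega \cite{JS04}, which were also used in the recent solution of the localization problem for AB rings \cite{LN26}. Those complexes involve the powers of a scalar of infinite order, whereas ours depend linearly on the homological degree. Most of the work lies in (1), which is a statement about all pairs of complexes. We show that in each pair, one member has a complete resolution whose even shifts lie in a single polynomial family.

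Our last result shows that the canonical module is needed in \cite[Theorem 1.1]{KLS25}. It gives a negative answer to \cite[Question 7.4]{KLS25}, which asks whether the condition requiring a canonical module ascends to the completion.

\begin{theorem}\label{canintro}
For every $d\ge1$ there is a CM local domain $R$ of dimension $d$ that satisfies \eqref{star} but not $\ldep$. Its completion does not satisfy \eqref{star}.
\end{theorem}

We do not decide whether $b_R=\depth(R)$ implies derived $\ldep$ when $R$ is not CM, or whether $\ldep$ implies $\rdep$ when $R$ is not Gorenstein.

Section \ref{background} fixes notation and states the results we quote. Section \ref{prelim} shows how to replace a complex by a bundle while controlling the defect. Theorems \ref{ldepintro} and \ref{canintro} are proved in Section \ref{ldepsection}, Theorem \ref{rdepintro} in Section \ref{rdepsection}, and Theorem \ref{exintro} in Section \ref{exsection}. Section \ref{questions} lists what remains open.

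\section{Background and Notation}\label{background}

Rings are commutative and Noetherian, and modules are finitely generated unless we say otherwise. For a local ring $(R,\m,k)$ we put $t=\depth(R)$. Complexes are graded homologically, and $\sup X$ and $\inf X$ are the largest and smallest degrees in which $H(X)$ is nonzero. We write $\mathsf D(R)$ for the derived category of complexes with bounded, finitely generated homology. For $X\in\mathsf D(R)$, set
\[\depth(X)=\inf\{i\mid\Ext^i_R(k,X)\ne0\},\qquad \codepth(X)=t-\depth(X).\]
A complex of free modules is \emph{minimal} if its differential has entries in $\m$. Matlis duality is denoted by $(-)^\vee$.

We use the following standard facts about a nonzero $X\in\mathsf D(R)$; see \cite{FI03,Iy99} or \cite[Lemmas 3.11--3.13]{KLS25}.
\begin{enumerate}
\item[(D1)] One has $-\sup X\le\depth(X)<\infty$. Equality holds on the left if $H_{\sup X}(X)$ has finite length.
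\item[(D2)] If $K$ is the Koszul complex on $n$ elements of $\m$, then $\depth(K\otimes_RX)=\depth(X)-n$ and $\inf(K\otimes_RX)=\inf X$.
\item[(D3)] If $P$ is a bounded complex of free modules concentrated in negative degrees, then $\depth(P\otimes_RX)\ge\depth(X)+1$.
\end{enumerate}

\begin{defn}
A pair $(M,N)$ of nonzero objects of $\mathsf D(R)$ is \emph{admissible} if $M\lt_RN$ has bounded homology. Following \cite{KLS25}, the ring $R$ satisfies
\begin{enumerate}
\item \emph{derived $\ldep$} if $\delta_R(M,N)\le0$ for all admissible pairs;
\item \emph{derived $\ldep$ for modules} if this holds for all admissible pairs of modules;
\item $\ldep$ if this holds for all pairs of nonzero $\Tor$-independent modules.
\end{enumerate}
The three versions of $\rdep$ are defined by $\delta_R(M,N)\ge0$, and those of $\dep$ by $\delta_R(M,N)=0$.
\end{defn}

The defect is symmetric in $M$ and $N$. By (D2), admissibility and the defect are unchanged if either complex is shifted or tensored with a Koszul complex. Since $\delta_R(R,R)=0$, we have $\delta_R\ge0$, with equality exactly when derived $\ldep$ holds.

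\begin{defn}
The ring $R$ satisfies the \emph{uniform Auslander condition} $\uac$ if $b_R<\infty$, and it is \emph{AB} if it is also Gorenstein \cite{HJ03}. It satisfies $\ubc$ if $b_R(M,N)\ge\codepth(M)$ for all nonzero modules $M,N$ with $b_R(M,N)<\infty$.
\end{defn}

One always has $b_R\ge t$, because $b_R(R/(\underline f),R)=t$ for a maximal regular sequence $\underline f$.

The \emph{linear part} $\lin F$ of a minimal complex $F$ is the complex of free $\operatorname{gr}_\m(R)$-modules whose differential is that of $F$ taken modulo $\m^2$. The following result of Henriques and \c{S}ega rests on work of Herzog and Iyengar \cite{HI05}.

\begin{theorem}[{\cite[3.2 and Theorem 3.3]{HS11}}]\label{hs}
Let $R$ be an Artinian Gorenstein local ring with Hilbert series $H_R(z)=1+ez+ez^2+z^3$, where $e\ge3$. Assume that some nonzero $x\in\m$ satisfies $(0:x)\cong R/(x)$. If $F$ is the minimal free resolution of an $R$-module, then $H_i(\lin F)=0$ for $i\gg0$, and $H_R(-z)\sum_i\rank(F_i)z^i$ is a polynomial.
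\end{theorem}

Both conclusions concern only the tail of $F$. They therefore hold for every object of $\mathsf D(R)$, with a Laurent polynomial in place of a polynomial.

\begin{theorem}[{Lech \cite[Theorem 1]{Le86}}]\label{lech}
A complete local ring of positive depth that contains a field is the completion of a local domain.
\end{theorem}

\section{Preliminary Results}\label{prelim}

We begin by noting that for bundles, $q_R(M,N)$ is determined by depth.

\begin{lem}\label{qdepth}
If $(M,N)$ is an admissible pair of bundles, then
\[q_R(M,N)=\max\{0,-\depth(M\lt_RN)\}.\]
\end{lem}

\begin{proof}
If $q_R(M,N)=0$, then $M\lt_RN$ is a module and has nonnegative depth. Otherwise the top $\Tor$ module has finite length, and (D1) applies.
\end{proof}

The next proposition refines the truncation argument of \cite[Theorem 3.14]{KLS25}. We first make the homology have finite length, so that truncation produces a bundle. The place of truncation then controls both the depth and the defect.

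\begin{prop}\label{replace}
Let $(M,N)$ be an admissible pair with defect $\delta$, and let $j\ge0$. There is a bundle $M'$ of depth $\min\{j,t\}$ such that $(M',N)$ is admissible and
\[\delta_R(M',N)=\begin{cases}\max\{\delta,\,j-t\}&\text{if }j\le t,\\ \max\{\delta-(j-t),\,0\}&\text{if }j\ge t.\end{cases}\]
\end{prop}

\begin{proof}
Tensor $M$ with the Koszul complex on generators of $\m$ and shift. We may then assume that $H(M)$ has finite length and $\sup M=-j$. Thus $\depth(M)=j$ and
\[\depth(M\lt_RN)=\depth(N)+j-t-\delta.\]
Let $F$ be a minimal free resolution of $M$, and let $P$ be its subcomplex in negative degrees. Then $F/P$ is a free resolution of $C=\coker(F_1\to F_0)$. For a prime $\p\ne\m$, the complex $F_\p$ is split exact, so $C_\p$ is free of rank $\sum_{i<0}(-1)^{i+1}\rank F_i$. Hence $M'=C\oplus R$ is a bundle.

For $X=R$ or $X=N$, there is an exact triangle
\[P\otimes_RX\to M\lt_RX\to C\lt_RX\to.\]
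It shows that $C\lt_RX$ has bounded homology. By (D3), it also gives $\Ext_R^i(k,M\lt_RX)\cong\Ext_R^i(k,C\lt_RX)$ for $i<\depth(X)$. Therefore
\[\depth(M'\lt_RX)=\min\{\depth(M\lt_RX),\depth(X)\}.\]
Taking $X=R$ gives $\depth(M')=\min\{j,t\}$. Taking $X=N$ then gives
\[\delta_R(M',N)=\min\{j,t\}-t+\max\{\delta+t-j,0\},\]
which is the stated formula.
\end{proof}

The top nonzero $\Ext$ is also governed by a defect.

\begin{lem}\label{ext}
Let $M,N$ be nonzero modules with $b_R(M,N)<\infty$. There is an admissible pair $(M,X)$ with $b_R(M,N)=\codepth(M)+\delta_R(M,X)$.
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on generators of $\m$, and set $X=(K\otimes_RN)^\vee$. Then
\[M\lt_RX\simeq\RHom_R(M,K\otimes_RN)^\vee\simeq\bigl(K\otimes_R\RHom_R(M,N)\bigr)^\vee.\]
So $X$ and $M\lt_RX$ have bounded homology of finite length. By (D2), $\sup X=0$ and $\sup(M\lt_RX)=b_R(M,N)$. Now (D1) gives $\delta_R(M,X)=\depth(M)-t+b_R(M,N)$.
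\end{proof}

Finally, we recall how these invariants change modulo a regular sequence; compare \cite[Propositions 4.1 and 5.2]{KLS25}.

\begin{lem}\label{regular}
Let $f_1,\dots,f_d\in\m$ be a regular sequence, and set $S=R/(f_1,\dots,f_d)$.
\begin{enumerate}
\item If $(M,N)$ is admissible over $R$, then $(M\lt_RS,N\lt_RS)$ is admissible over $S$ and has the same defect.
\item If $(M,N)$ is an admissible pair of $S$-modules, then $q_R(M,N)=q_S(M,N)+d$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the tensor product of the new pair is $(M\lt_RN)\lt_RS$. By (D2), each of the four depths in the defect drops by $d$. In (2), we may assume $d=1$, and the claim follows from the change of rings sequence
\[\cdots\to\Tor^S_{i+1}(M,N)\to\Tor^S_{i-1}(M,N)\to\Tor^R_i(M,N)\to\Tor^S_i(M,N)\to\cdots.\qedhere\]
\end{proof}

\section{The $\ldep$ and derived $\ldep$ conditions}\label{ldepsection}

We now prove Theorem \ref{ldepintro}, and then turn to the condition \eqref{star}.

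\begin{proof}[Proof of Theorem \ref{ldepintro}]
Lemma \ref{ext} gives $b_R\le t+\delta_R$. For an admissible pair of bundles, Lemma \ref{qdepth} reads
\[q_R(M,N)=\max\{0,\ t+\delta_R(M,N)-\depth(M)-\depth(N)\},\]
which is at most $t+\delta_R$. Conversely, take an admissible pair of defect $\delta\ge0$. Applying Proposition \ref{replace} with $j=0$ to each member in turn gives bundles $M,N$ of depth $0$ and defect $\delta$, so that $q_R(M,N)=t+\delta$. This proves the formula for $t+\delta_R$.

Suppose $R$ is CM. Using $j=t$ instead, we obtain MCM modules $M,N$ of defect $\delta$. Let $\overline M$ and $\overline N$ be their quotients by a maximal regular sequence. These have finite length and still have defect $\delta$, so $b_R(\overline M,\overline N^\vee)=q_R(\overline M,\overline N)=t+\delta$. Hence $b_R=t+\delta_R$.

The formulas just proved give $(1)\Leftrightarrow(4)$, and show that (1) implies $b_R=t$. The implications $(1)\Rightarrow(2)\Rightarrow(5)\Rightarrow(6)$ are clear, and $(2)\Rightarrow(3)$ follows from Lemma \ref{qdepth}.

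Suppose (1) fails, and take an admissible pair of defect $\delta\ge1$. Apply Proposition \ref{replace} to the first member with $j=t+\delta-1$, and then to the second with $j=t$. We obtain bundles $M,N$ of depth $t$ and defect $1$, that is,
\[\depth(M\lt_RN)=t-1.\]
Thus (3) fails. If $t>0$, then $M$ and $N$ are $\Tor$-independent by Lemma \ref{qdepth}, so (6) fails as well.
\end{proof}

\begin{remark}
The hypothesis $t>0$ cannot be omitted, since Artinian rings satisfy $\ldep$ trivially and some of them fail $\uac$ \cite{JS04}. For a CM ring, the theorem shows that $\uac$ holds exactly when the inequality in derived $\ldep$ holds up to a bounded error.
\end{remark}

\subsection{The Role of the Canonical Module}
For Theorem \ref{canintro} we need an Artinian ring that has positive defect but admits no nontrivial vanishing of $\Ext$ into the ring itself. The ring below, and its connection with Hochschild homology, were studied by Roos \cite{Ro05}. The length count in part (2) is in the style of \cite{Yo03}.

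\begin{lem}\label{gamma}
Let $\chara k=0$, let $A=k[x_1,x_2]/(x_1,x_2)^2$, and let $\Gamma=A\otimes_kA$.
\begin{enumerate}
\item There is a $\Gamma$-module $N$ with $q_\Gamma(A,N)=1$, where $A$ is the diagonal bimodule.
\item If $X$ is a $\Gamma$-module with $\Ext^{\gg0}_\Gamma(X,\Gamma)=0$, then $X$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V=kx_1\oplus kx_2$, with the bilinear form for which $x_1,x_2$ are orthonormal, and put $w=x_1\otimes x_1+x_2\otimes x_2$. Make $N=V\oplus V^{\otimes2}$ an $A$-bimodule as follows. The maximal ideal $V$ of $A$ kills $V^{\otimes2}$ on both sides. For $v\in V\subset A$ and $v_0\in V\subset N$, set
\[v_0\cdot v=v_0\otimes v,\qquad v\cdot v_0=\tfrac12\langle v_0,v\rangle w.\]
The normalized Hochschild complex, with terms $N\otimes V^{\otimes n}$, computes $\Tor^\Gamma(A,N)$. Its differential vanishes on $V^{\otimes2}\otimes V^{\otimes n}$. It maps $V\otimes V^{\otimes n}$ to $V^{\otimes2}\otimes V^{\otimes(n-1)}$ by the endomorphism $D_n=1+(-1)^n\Phi_n$ of $V^{\otimes(n+1)}$, where
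\[\Phi_n(v_0\otimes\cdots\otimes v_n)=\tfrac12\langle v_0,v_n\rangle\,w\otimes v_1\otimes\cdots\otimes v_{n-1}.\]
Hence $\Tor_n^\Gamma(A,N)\cong\ker D_n\oplus\coker D_{n+1}$ as vector spaces, for $n\ge1$.

Since $\Phi_1(w)=w$, the map $D_1$ is singular. For $n\ge2$, the image of $\Phi_n$ lies in $w\otimes V^{\otimes(n-1)}$, and
\[\Phi_n(w\otimes v_2\otimes\cdots\otimes v_n)=\tfrac12\,w\otimes v_n\otimes v_2\otimes\cdots\otimes v_{n-1}.\]
So every nonzero eigenvalue of $\Phi_n$ is $\frac12$ times a root of unity, and $D_n$ is invertible. Thus $q_\Gamma(A,N)=1$.

(2) Write $\m$ for the maximal ideal of $\Gamma$ and $(-)^*=\Hom_\Gamma(-,\Gamma)$. The ring has Hilbert series $1+4z+4z^2$ and is not Gorenstein, so $\Ext^1_\Gamma(k,\Gamma)\ne0$.

Let $G$ be a minimal complex of free modules of ranks $g_i$, and suppose that $G$ and $G^*$ are exact in all degrees within distance $3$ of $i$. For $j=i,i+1$, the image $Z_j$ of $G_j\to G_{j-1}$ has $\Ext^1_\Gamma(Z_j,\Gamma)=0$. So $k$ is not a summand of $Z_j$, and the socle of $Z_j$ lies in $\m Z_j$. That socle contains $\m^2G_{j-1}$, whence $\m Z_j=\m^2G_{j-1}$ and $Z_j$ has length $g_j+4g_{j-1}$. The lengths of $Z_i$ and $Z_{i+1}$ add up to $9g_i$, which gives
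\[g_{i+1}-4g_i+4g_{i-1}=0.\]
Apply this to the minimal free resolution of $X$ and to its dual. For $i\gg0$, the Betti numbers of $X$ satisfy
\[\beta_{i+1}-4\beta_i+4\beta_{i-1}=0=\beta_{i-1}-4\beta_i+4\beta_{i+1}.\]
These equations give $\beta_{i+1}=\beta_{i-1}$ and $4\beta_i=5\beta_{i-1}$ for all $i\gg0$, which forces $\beta_i=0$. A module of finite projective dimension over an Artinian local ring is free.
\end{proof}

As in \cite{KLOT23}, we pass to a domain by means of Lech's theorem.

\begin{proof}[Proof of Theorem \ref{canintro}]
Let $S=\Gamma[\![z_1,\dots,z_d]\!]$, with $\Gamma$ as in Lemma \ref{gamma}. By Theorem \ref{lech}, there is a local domain $R$ with $\widehat R=S$, and $R$ is CM of dimension $d$. The modules $A,N$ of Lemma \ref{gamma} have finite length over $R$. By Lemma \ref{regular},
\[q_R(A,N)=q_S(A,N)=d+1,\]
so their defect is $1$ over both rings. Hence $R$ fails $\ldep$ by Theorem \ref{ldepintro}. Since $S$ has a canonical module, it fails \eqref{star} by \cite[Theorem 1.1(II)]{KLS25}.

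Now let $M,L$ be nonzero MCM $R$-modules with $b_R(M,L)<\infty$. We show that $M$ is free, which proves \eqref{star} for $R$. Put $X=\widehat M/\underline z\widehat M$. Since $\underline z$ is regular on $\widehat M$, we have $\Ext^{\gg0}_S(X,\widehat L)=0$. The sequence $\underline z$ is also regular on $X\otimes_\Gamma S$, with quotient $X$. Applying Nakayama's lemma to the long exact sequences for one $z_i$ at a time gives
\[\Ext^{\gg0}_S(X\otimes_\Gamma S,\widehat L)=0.\]

Let $\p$ be the minimal prime of $S$. By flatness $\p\cap R=0$. As $L$ has positive rank over the domain $R$, the $S_\p$-module $\widehat L_\p$ is free and nonzero. Localizing at $\p$ yields $\Ext^{\gg0}_\Gamma(X,\Gamma)\otimes_\Gamma S_\p=0$. Since $S_\p$ is faithfully flat over $\Gamma$, Lemma \ref{gamma}(2) shows that $X$ is free over $\Gamma$. Therefore $\widehat M$ is free over $S$, and $M$ is free over $R$.
\end{proof}

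\section{The $\rdep$ and derived $\rdep$ conditions}\label{rdepsection}

Proposition \ref{replace} preserves a negative defect as long as $j<t$, and this is all that Theorem \ref{rdepintro} requires.

\begin{proof}[Proof of Theorem \ref{rdepintro}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ are clear. Also $(3)\Rightarrow(4)$, because $\depth(M\otimes_RN)\ge0$.

Suppose (1) fails, and take an admissible pair of negative defect. Apply Proposition \ref{replace} to the first member with $j=0$; the defect stays negative because $t>0$. Then apply it to the second member with $j=t-1$. We obtain bundles $M,N$ of depths $0$ and $t-1$ with defect $-1$. Thus $\depth(M\lt_RN)=0$, and $M,N$ are $\Tor$-independent by Lemma \ref{qdepth}. So (5) fails.

Finally, (1) implies $\ubc$ by Lemma \ref{ext}.
\end{proof}

Together with Theorem \ref{ldepintro} and Lemma \ref{ext}, this gives the following.

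\begin{cor}
Let $R$ be a local ring of positive depth. Then $R$ satisfies $\dep$ if and only if it satisfies derived $\dep$. In that case $b_R(M,N)=\codepth(M)$ for all nonzero modules $M,N$ with $b_R(M,N)<\infty$.
\end{cor}

\section{Comparing $\ldep$ and $\rdep$}\label{exsection}

This section proves Theorem \ref{exintro}. Let $k$ be any field, and consider the numerical semigroup
\begin{align*}
\mathcal H&=\langle14,20,21,24,25,26,30\rangle\\
&=\{0,14,20,21,24,25,26,28,30,34,35\}\cup[38,42]\cup[44,56]\cup[58,\infty).
\end{align*}
Set $\Lambda=k[\![u^h:h\in\mathcal H]\!]/(u^{14})$, with maximal ideal $\m$. A basis of $\Lambda$ consists of the $u^h$ with $h$ in the Ap\'ery set
\[\{0,20,21,24,25,26,30,41,45,46,47,50,51,71\}.\]
The product of two basis elements is zero when the sum of their exponents is not in this set. Since $h\mapsto71-h$ permutes the set, $\Lambda$ is Gorenstein. Put
\[x=u^{21},\qquad(y_0,y_1,y_2,y_3,y_4,y_5,y_6)=(1,u^{20},u^{26},u^{25},u^{24},u^{30},u^{50}).\]
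The elements $y_a$ and $xy_a$ for $0\le a\le6$ form the basis above. We have $x^2=0$ and
\begin{equation}\label{table}
y_1y_2=xy_3,\qquad y_1y_3=xy_4,\qquad y_2y_3=xy_5,\qquad y_1y_5=y_2y_4=y_3^2=y_6.
\end{equation}
All other products $y_ay_b$ with $a,b\ge1$ vanish.

We use two gradings on $\Lambda$. The standard grading has $x,y_1,\dots,y_5$ in degree $1$ and Hilbert series $1+6z+6z^2+z^3$. Since $(0:x)=(x)$, Theorem \ref{hs} applies to $\Lambda$. In the grading by \emph{weight}, $x$ has weight $0$ and $y_a$ has weight $a$.

Let $B$ be the $k$-span of $y_0,\dots,y_6$, so that $\Lambda=B\oplus xB$. Define $\pi\colon\Lambda\to B$ by $\pi(b+xb')=b'$, and apply it to matrices entrywise.

\subsection{Resolutions with Constant Betti Numbers}
Call a doubly infinite complex $T$ \emph{standard} if its terms all equal $\Lambda^\beta$ for some $\beta\ge0$ and its differentials have the form
\begin{equation}\label{standard}
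d_i=xI+\sum_{a=1}^6y_aY_{i,a},
\end{equation}
where the $Y_{i,a}$ are matrices over $k$.

\begin{lem}\label{exact}
Every standard complex is exact.
\end{lem}

\begin{proof}
Filter $\Lambda$ by the ideals of elements of weight at least $a$. Each factor is isomorphic to $k[x]/(x^2)$ and is killed by $y_1,\dots,y_6$. This induces a finite filtration of the complex, whose factors are sums of copies of the exact complex $\cdots\xrightarrow{x}k[x]/(x^2)\xrightarrow{x}\cdots$.
\end{proof}

Our aim is to show that every admissible pair has a member whose resolution is eventually standard. The first step uses a factorization argument of \c{S}ega \cite{Se03}.

\begin{lem}\label{constant}
If $(M,N)$ is admissible over $\Lambda$, then the Betti numbers of $M$ or those of $N$ are eventually constant.
\end{lem}

\begin{proof}
Let $g(z)=1-5z+z^2$, so that $H_\Lambda(-z)=(1-z)g(z)$. By Theorem \ref{hs}, the Poincar\'e series of $X\in\mathsf D(\Lambda)$ is $p_X/((1-z)g)$ for some $p_X\in\Z[z^{\pm1}]$. Poincar\'e series multiply under derived tensor products, so
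\[p_Mp_N=(1-z)\,g\,p_{M\lt_\Lambda N}.\]
As $g$ is irreducible over $\mathbb Q$, it divides $p_M$ or $p_N$. The corresponding Poincar\'e series then has denominator $1-z$.
\end{proof}

For a minimal complex $F$, put $V_i=F_i\otimes_\Lambda k$. Let $X_i\colon V_i\to V_{i-1}$ be the coefficient of $x$ in the differential modulo $\m^2$, with respect to the basis $x,y_1,\dots,y_5$ of $\m/\m^2$.

\begin{lem}\label{bijective}
Let $F$ be the minimal free resolution of an object of $\mathsf D(\Lambda)$, and suppose $\rank F_i=\beta$ for $i\gg0$. Then $X_i$ is bijective for $i\gg0$.
\end{lem}

\begin{proof}
Write $B=B^0\oplus B^1\oplus B^2$ according to the standard grading; the dimensions are $1,5,1$. Set $G_i^l=V_i\otimes_kB^l$ and $G=\bigoplus G_i^l$. Then $\lin F=G\oplus xG$, and its differential sends $g\in G$ to $\partial(g)+x\theta(g)$ with $\partial(g),\theta(g)\in G$. By \eqref{table},
\[\partial(G^l_i)\subseteq G^{l+1}_{i-1},\qquad\theta(G_i^l)\subseteq G^l_{i-1},\]
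and $\theta(v\otimes y_a)=X_i(v)\otimes y_a+(\text{terms involving }y_b\text{ with }b>a)$. Since $\lin F$ is a complex, $\partial^2=0$ and $\partial\theta=-\theta\partial$. The connecting map of the exact sequence
\[0\to G\xrightarrow{x}\lin F\to G\to0\]
is induced by $\theta$. By Theorem \ref{hs}, it is bijective in large degrees.

Pass to graded $k$-duals, writing $W=G^*$ and $W^l=(G^l)^*$. These are graded $k[\theta]$-modules on which $\theta$ raises degree by one. They are zero in low degrees, and their components have bounded dimension. On the quotient of such a module by its torsion submodule, $\theta$ is injective. It is therefore bijective in large degrees, where the dimension of the quotient equals the rank of the module.

Let $r$ be the rank of $V^*$, with $\theta$ acting by the transposes of the $X_i$. By the triangular form of $\theta$, the module $W^l$ has a filtration with $\dim B^l$ factors isomorphic to $V^*$. So it has rank $r\dim B^l$, and its torsion submodule $U^l$ satisfies
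\[\dim U^l_i=(\beta-r)\dim B^l\qquad\text{for }i\gg0.\]
The sum $U=\bigoplus_l U^l$ is a subcomplex of $W$. In large degrees, $\theta$ is bijective on $H(W)$ and on $H(W/U)$, and hence on $H(U)$ by the five lemma. But $H(U)$ is torsion, so it vanishes in large degrees. Thus
\[0\to U^2_{i-1}\to U^1_i\to U^0_{i+1}\to0\]
is exact for $i\gg0$, and $(\beta-r)(1-5+1)=0$. So $r=\beta$, and $V^*$ has no torsion in large degrees. The transposes of the $X_i$ are then injective for $i\gg0$, and hence bijective.
\end{proof}

\begin{prop}\label{family}
Let $F$ be as in Lemma \ref{bijective}. There is a standard complex $T$ that agrees with $F$ in large degrees, such that $e_i:=d_{i+2}-d_i$ depends only on the parity of $i$. In particular,
\begin{equation}\label{linear}
d_{i+2m}=d_i+me_i\qquad\text{for all }i,m\in\Z.
\end{equation}
\end{prop}

\begin{proof}
Choose $i_0$ such that $X_i$ is bijective for $i>i_0$, and fix a basis of $F_{i_0}$. We choose bases of the later $F_i$ in turn so that \eqref{standard} holds. Given the basis of $F_{i-1}$, let $d$ be the matrix of $F_i\to F_{i-1}$ in any basis of $F_i$. The $k$-linear map $g\mapsto\pi(dg)$ on $\beta\times\beta$ matrices with entries in $B$ is triangular with respect to weight. Its diagonal blocks are multiplication by $X_i$, so it is bijective. Choose $g$ with $\pi(dg)=I$. Its constant term is $X_i^{-1}$, so $g$ is invertible. The matrix $dg$ has entries in $\m$ and satisfies $\pi(dg)=I$, so it has the form \eqref{standard}.

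By \eqref{table}, the equation $\pi(d_id_{i+1})=0$ for $i>i_0$ says that
\begin{align*}
Y_{i,a}+Y_{i+1,a}&=0&&\text{for }a=1,2,6,\\
Y_{i,a+b}+Y_{i+1,a+b}&=-Y_{i,a}Y_{i+1,b}-Y_{i,b}Y_{i+1,a}&&\text{for }(a,b)=(1,2),(1,3),(2,3).
\end{align*}
The first line shows that $Y_{i,1}$, $Y_{i,2}$ and $Y_{i,6}$ alternate in sign. For $(a,b)=(1,2)$, the right side is then independent of $i$, so $Y_{i+2,3}=Y_{i,3}$. For the other two pairs, the right side therefore depends only on the parity of $i$. Subtracting consecutive equations shows that the same is true of $Y_{i+2,4}-Y_{i,4}$ and $Y_{i+2,5}-Y_{i,5}$. Hence $e_i$ depends only on the parity of $i$, for $i>i_0$.

Extend $e_i$ periodically, and define $d_i$ for all $i\in\Z$ by \eqref{linear}. These matrices have the form \eqref{standard}, and it remains to check that $d_id_{i+1}=0$ for all $i$. If $\chara k=p>0$, this follows from $d_{i+2p}=d_i$. If $\chara k=0$, then for each $i$ the matrix $(d_i+se_i)(d_{i+1}+se_{i+1})$ over $\Lambda[s]$ vanishes at all large integers $s$. Thus
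\begin{equation}\label{poly}
(d_i+se_i)(d_{i+1}+se_{i+1})=0\quad\text{over }\Lambda[s],
\end{equation}
and we may set $s=0$.
\end{proof}

\subsection{The Sign of the Defect}
As in \cite{CJ15}, we compare $M\lt_\Lambda N$ with the tensor product of $N$ and a complete resolution of $M$. In characteristic zero the latter need not be exact. The identity \eqref{poly} shows that its homology cannot produce a negative defect.

\begin{prop}\label{nonneg}
Every admissible pair $(M,N)$ over $\Lambda$ has $\delta_\Lambda(M,N)\ge0$. If $\chara k>0$, then $\delta_\Lambda(M,N)=0$.
\end{prop}

\begin{proof}
Shift so that $\sup M=\sup N=0$. By (D1), $\delta_\Lambda(M,N)=\sup(M\lt_\Lambda N)$. Represent $N$ by a bounded complex of modules with $N_i=0$ for $i>0$. By Lemma \ref{constant} and symmetry, we may assume that Proposition \ref{family} applies to the minimal free resolution $F$ of $M$. Let $T$ be the standard complex it provides. Tensor products below are over $\Lambda$.

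Since $T$ is exact and free $\Lambda$-modules are injective, the identity in large degrees extends to a chain map $T\to F$. Its cone is homotopy equivalent to a minimal complex $Q$ of finitely generated free modules with $Q_i=0$ for $i\gg0$. We obtain an exact triangle
\[T\to F\to Q\xrightarrow{\rho}\Sigma T\]
in the homotopy category, and $Q\simeq M$. The socle of the top nonzero term of $Q$ consists of cycles that are not boundaries. Since $\sup M=0$, it follows that $Q_0\ne0$ and $Q_i=0$ for $i>0$.

Choose a basis element $q\in Q_0$ and a nonzero cycle $n\in N_0$ with $\m n=0$. The complex $Q\otimes N$ vanishes in positive degrees, and $q\otimes n$ represents a nonzero class in $H_0(Q\otimes N)$. Tensoring the triangle with $N$ gives $H_i(T\otimes N)\cong H_i(F\otimes N)$ for $i>0$, so
\begin{equation}\label{eventual}
H_i(T\otimes N)=0\qquad\text{for }i\gg0.
\end{equation}
It also gives an exact sequence
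\begin{equation}\label{les}
0\to H_0(T\otimes N)\to H_0(F\otimes N)\to H_0(Q\otimes N)\to H_{-1}(T\otimes N).
\end{equation}

If $\chara k=p>0$, then $T$ is periodic of period $2p$ by \eqref{linear}. So $T\otimes N$ is exact by \eqref{eventual}, and $\sup(F\otimes N)=\sup(Q\otimes N)=0$.

Now let $\chara k=0$. It suffices to show that $H_0(F\otimes N)\ne0$, so suppose otherwise. By \eqref{les}, $H_0(T\otimes N)=0$, and the cycle $c=\rho(q)\otimes n\in T_{-1}\otimes N_0$ is not a boundary.

By \eqref{poly}, the matrices $d_i+se_i$ define a complex $\mathbb T$ of free $\Lambda[s]$-modules. Then $C=\mathbb T\otimes N$ is a complex of finitely generated free $k[s]$-modules. By \eqref{linear},
\[H_i\bigl(C/(s-m)C\bigr)\cong H_{i+2m}(T\otimes N)\qquad\text{for all }m\in\Z.\]
Put $Z=H_{-1}(C)$. For $m\gg0$, the module $Z/(s-m)Z$ embeds in $H_{2m-1}(T\otimes N)$, which is zero by \eqref{eventual}. So $Z$ has rank zero over $k[s]$ and is finite-dimensional over $k$. For $m=0$, we have the exact sequence
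\[0=H_0(T\otimes N)\to Z\xrightarrow{s}Z\to H_{-1}(T\otimes N).\]
Thus $s$ is injective on $Z$, hence bijective, and the last map is zero.

On the other hand, the differential of $\mathbb T$ has entries in $\m\Lambda[s]$, and $n$ is a cycle killed by $\m$. So $c$, regarded as a constant element of $C_{-1}$, is a cycle of $C$. Its class in $H_{-1}(T\otimes N)$ therefore lies in the image of $Z$ and is zero. This is a contradiction.
\end{proof}

Positive defects do occur in characteristic zero.

\begin{prop}\label{positive}
If $\chara k=0$, there are a $\Lambda$-module $M$ and $\Lambda$-modules $N_n$ of length $2$ with $q_\Lambda(M,N_n)=n$ for every $n\ge1$.
\end{prop}

\begin{proof}
For $i\in\Z$, put $\sigma=(-1)^i$ and
\[d_i=\begin{pmatrix}a_i&b_i\\c_i&f_i\end{pmatrix}
=\begin{pmatrix}x+2y_4+\sigma(y_1+2y_3)&\quad y_3+4y_5+\sigma(2y_2+iy_4)\\-2\sigma y_4&x+2\sigma y_3\end{pmatrix}.\]
From \eqref{table} we compute
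\begin{align*}
a_ia_{i+1}&=-4y_6=-b_ic_{i+1},\\
a_ib_{i+1}&=-xy_3-2\sigma xy_2-\sigma ixy_4+2\sigma y_6=-b_if_{i+1},\\
c_ia_{i+1}&=-2\sigma xy_4=-f_ic_{i+1},\\
c_ib_{i+1}&=4y_6=-f_if_{i+1}.
\end{align*}
So $d_id_{i+1}=0$, and the $d_i$ define a standard complex. By Lemma \ref{exact}, its nonnegative part resolves $M=\coker d_1$.

Let $N_n=k[\varepsilon]/(\varepsilon^2)$, with $\Lambda$ acting through $\Lambda/\m^2$ by
\[y_2\mapsto-n\varepsilon,\qquad y_4\mapsto2\varepsilon,\qquad x,y_1,y_3,y_5\mapsto0.\]
Then $d_i\otimes N_n=\varepsilon D_i$, where
\[D_i=\begin{pmatrix}4&2\sigma(i-n)\\-4\sigma&0\end{pmatrix},\qquad\det D_i=8(i-n).\]
For $i\ge1$, we have $\Tor_i^\Lambda(M,N_n)\cong\ker D_i\oplus\coker D_{i+1}$ as vector spaces. This is nonzero exactly when $i\in\{n-1,n\}$.
\end{proof}

The ring in Theorem \ref{exintro} has the regular sequence $u^{14},z_2,\dots,z_d$, with quotient $\Lambda$. So that theorem is a case of the following.

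\begin{theorem}\label{exthm}
Let $R$ be a local ring whose quotient by a regular sequence of length $d\ge1$ is isomorphic to $\Lambda$. Then $R$ is Gorenstein and satisfies derived $\rdep$ and $\ubc$. If $\chara k>0$, then $R$ satisfies derived $\dep$ and $b_R=d$. If $\chara k=0$, then $R$ does not satisfy $\ldep$, and $b_R=\infty$.
\end{theorem}

\begin{proof}
The ring $R$ is Gorenstein because $\Lambda$ is. Lemma \ref{regular}(1) and Proposition \ref{nonneg} give derived $\rdep$, and derived $\dep$ in positive characteristic. The claims about $\ubc$ and $b_R=d$ follow from Theorems \ref{rdepintro} and \ref{ldepintro}.

In characteristic zero, Lemma \ref{regular}(2) and Proposition \ref{positive} give
\[b_R(M,N_n^\vee)=q_R(M,N_n)=n+d\qquad\text{for all }n\ge1.\]
So $b_R=\infty$, and $\ldep$ fails by Theorem \ref{ldepintro}.
\end{proof}

\begin{remark}
Theorem \ref{exthm} also applies to the graded domain $k[u^h:h\in\mathcal H]$, localized at its homogeneous maximal ideal. When $d=1$ and $\chara k=0$, the failure of $\ldep$ is explicit. Since $q_R(M,N_1)=2$, the first syzygies $\Omega_RM$ and $\Omega_RN_1$ are $\Tor$-independent MCM modules. Their tensor product contains the nonzero finite length module $\Tor_2^R(M,N_1)$.
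\end{remark}

\section{Questions}\label{questions}

The CM hypothesis enters Theorem \ref{ldepintro} at one point only, where bundles of depth $t$ are cut down to modules of finite length. The remaining part of \cite[Question 7.5]{KLS25} would be answered by the following.

\begin{quest}
Does $b_R=\depth(R)+\delta_R$ hold when $R$ is not CM?
\end{quest}

Theorem \ref{exintro} rules out one implication between $\ldep$ and $\rdep$. The other is \cite[Question 7.2(1)]{KLS25}, which can be stated in terms of the defect together with a related question.

\begin{quest}
If $\delta_R=0$, must every admissible pair have defect zero? Can $\delta_R$ be finite and positive?
\end{quest}

For CM rings, the second part asks whether $\uac$ forces $b_R=\dim(R)$, as it does for Gorenstein rings \cite{HJ03}. Finally, Theorem \ref{rdepintro} leaves one natural converse open.

\begin{quest}
Does $\ubc$ imply $\rdep$ for local rings of positive depth?
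\end{quest}

\begin{thebibliography}{KLOT23}

\bibitem[Au61]{Au61}
M.~Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem[CJ15]{CJ15}
L.~W. Christensen and D.~A. Jorgensen, \emph{Vanishing of Tate homology and depth formulas over local rings}, J. Pure Appl. Algebra \textbf{219} (2015), 464--481.

\bibitem[FI03]{FI03}
H.-B. Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

\bibitem[FL26]{FL26}
L.~Ferraro and J.~Lyle, \emph{The derived depth formula for modules of finite quasi-projective dimension}, arXiv:2605.07004 (2026).

\bibitem[GP90]{GP90}
V.~N. Gasharov and I.~V. Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem[HI05]{HI05}
J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

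\bibitem[HJ03]{HJ03}
C.~Huneke and D.~A. Jorgensen, \emph{Symmetry in the vanishing of Ext over Gorenstein rings}, Math. Scand. \textbf{93} (2003), 161--184.

\bibitem[H\c{S}11]{HS11}
I.~B. Henriques and L.~M. \c{S}ega, \emph{Free resolutions over short Gorenstein local rings}, Math. Z. \textbf{267} (2011), 645--663; arXiv:0904.3510.

\bibitem[HW94]{HW94}
C.~Huneke and R.~Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.

\bibitem[Iy99]{Iy99}
S.~Iyengar, \emph{Depth for complexes, and intersection theorems}, Math. Z. \textbf{230} (1999), 545--567.

\bibitem[J\c{S}04]{JS04}
D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.

\bibitem[KLOT23]{KLOT23}
K.~Kimura, J.~Lyle, Y.~Otake, and R.~Takahashi, \emph{On the vanishing of Ext modules over a local unique factorization domain with an isolated singularity}, arXiv:2310.16599 (2023).

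\bibitem[KLS25]{KLS25}
K.~Kimura, J.~Lyle, and A.~J. Soto Levins, \emph{On the depth of tensor products over Cohen-Macaulay rings}, arXiv:2505.00441 (2025).

\bibitem[Le86]{Le86}
C.~Lech, \emph{A method for constructing bad Noetherian local rings}, Lecture Notes in Math. \textbf{1183}, Springer, 1986, 241--247.

\bibitem[LN26]{LN26}
J.~Lyle and S.~Nasseh, \emph{A counterexample to the localization problem for AB rings}, arXiv:2609.00754 (2026).

\bibitem[Ma26]{Ma26}
H.~Matsui, \emph{Quasi-projective dimension for complexes via filtrations}, arXiv:2609.23289 (2026).

\bibitem[Ro05]{Ro05}
J.-E. Roos, \emph{Good and bad Koszul algebras and their Hochschild homology connection}, J. Pure Appl. Algebra \textbf{201} (2005), 295--327.

\bibitem[\c{S}e03]{Se03}
L.~M. \c{S}ega, \emph{Vanishing of cohomology over Gorenstein rings of small codimension}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2313--2323.

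\bibitem[Yo03]{Yo03}
Y.~Yoshino, \emph{Modules of G-dimension zero over local rings with the cube of maximal ideal being zero}, in Commutative algebra, singularities and computer algebra (Sinaia, 2002), Kluwer, 2003, 255--273.

\end{thebibliography}

\end{document}
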